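\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Op}{\mathcal{O}_{\mathfrak{p}}}
\DeclareMathOperator{\ord}{ord}

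\begin{document}

\title[A short proof of Mello's bound]{A short proof of Mello's Dobrowolski-type bound for polynomials of Frobenius type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a monic polynomial of degree $d=p^r$ over the integers of a number field $K$, congruent to $x^d+c$ modulo $p$.
Mello recently showed that a non-preperiodic point of degree $D$ over $K$ has canonical height
$$\hh_f(\alpha)\ \ge\ \frac{c_1}{D}\exp\bigl(-c_2\sqrt{\log3D}\bigr),$$
with $c_1,c_2>0$ independent of the point. We give a short, self-contained proof. It rests on one elementary inequality for the
minimal polynomials of the iterates, which is insensitive to where the degree drops along the orbit. No ramification theory
and no study of periodic or critical points is needed. The hypotheses on $f$ are used at a single prime ideal of $K$, and the
constants are explicit.
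\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$ and a polynomial $f\in K[x]$ of degree $d\ge2$, with iterates $f^{(n)}$. If $h$ is the absolute logarithmic
Weil height, the canonical height $\hh_f=\lim_nd^{-n}\,h\circ f^{(n)}$ vanishes on the preperiodic points of $f$ and is positive
elsewhere. According to the dynamical Lehmer conjecture \cite[Conj.~3.25]{Sil07}, its positive values should satisfy
$$\hh_f(\alpha)\ \ge\ \frac{c(f,K)}D,\qquad D=[K(\alpha):K],$$
for some $c(f,K)>0$.

In the classical case $f=x^d$, Dobrowolski \cite{Dob} obtained this up to a power of $\log D$, by means of Frobenius congruences at
many primes. For general $f$, Baker \cite{Bak} showed that, for a suitable constant, the inequality fails for only $O(D\log D)$
elements of any given field of degree $D$. Habegger and Schmidt \cite{HS21,HS26}, building on work of Dimitrov \cite{Dim}, proved
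$\hh_f(\alpha)\gg D^{-2}$ for certain postcritically finite polynomials of prime-power degree. Mello \cite{Mel} then reached the
exponent $1+o(1)$ for the polynomials that lift Frobenius up to a translation, whatever their critical orbits, and in
\cite{Mel2} for elliptic curves with a supersingular prime. Our purpose is to give a much shorter proof of the main theorem of
\cite{Mel}. We use a local form of its hypothesis, like the one in \cite[\S2]{Mel2}.

\begin{definition}\label{def:shape}
Let $\p$ be a prime of $K$ above $p$, and let $\Op$ be the localisation of $\OK$ at $\p$. We say that $f$ has \emph{Frobenius shape
at $\p$} if $f\in\Op[x]$ is monic of degree $d=p^r\ge2$ and $f\equiv x^d+c\pmod{\p}$ for some $c\in\Op$.
\end{definition}

The polynomials of \cite{Mel} are the monic $f\in\OK[x]$ of degree $d=p^r$ with $f\equiv(x+b)^d+c\pmod p$ for some $b,c\in\OK$.
They have Frobenius shape at every $\p\mid p$.

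\begin{mainthm}\label{thm:main}
Suppose that $f$ has Frobenius shape at a prime $\p$ of $K$. Then there are $c_1,c_2>0$, depending only on $K$, $f$ and $\p$, such that
$$\hh_f(\alpha)\ \ge\ \frac{c_1}D\exp\bigl(-c_2\sqrt{\log3D}\bigr)$$
for every non-preperiodic $\alpha\in\Kbar$, where $D=[K(\alpha):K]$.
\end{mainthm}

This contains the general bound \cite[Thm.~E]{Mel}. It also contains both parts of \cite[Thm.~A]{Mel}, which excludes periodic
critical points and whose first part has an additional ramification index in the denominator.

Let us explain what is different in the proof. Let $P_n$ be the minimal polynomial of $f^{(n)}(\alpha)$ over $K$, let $D_n$ be its
degree, and let $v$ be an extension of $\ord_\p$ to $\Kbar$. Mello estimates from above and from below the discriminant of the set
of conjugates of about $\sqrt{\log D}$ consecutive iterates. For suitable $a,b\ge n$, a congruence modulo growing powers of $p$
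shows that $v(P_b(y))\gg nD_b/D$ on average over the roots $y$ of $P_a$ \cite[Cor.~3.7]{Mel}. Because of the factor $D_b/D$, this
is applied on a stretch of the orbit where the degree is constant. Passing from there to the theorem takes \cite[\S\S6--9]{Mel}:
one constructs the periodic points of the residue discs, locates the last drop of the degree, studies clusters of ramified
conjugates, and treats superattracting cycles separately. Degree drops are also controlled through ramification in \cite{Mel2},
and in Hao's work on the dynamical Schinzel--Zassenhaus problem \cite{Hao}.

We keep the discriminant, but replace the growing congruence and those four sections by one inequality. After $f$ has been
replaced by a fixed iterate, and for $\alpha$ integral above $\p$, it reads
\begin{equation}\label{eq:intro}
v\bigl(P_b(y)\bigr)\ \ge\ n-\log_d\frac D{D_b}\qquad\text{whenever }a,b\ge n\text{ and }P_a(y)=0
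\end{equation}
(Proposition \ref{prop:key}). The loss of degree is now subtracted, on a logarithmic scale, instead of dividing the bound. For
$b=n$ the right side is $\log_d(d^nD_n/D)$, and $d^nD_n/D$ is exactly the factor by which the product of degree and canonical
height has grown after $n$ steps. So we may simply move along the orbit until this factor is large enough. To prove
\eqref{eq:intro} we measure the proximity of two points by $d^{\,v(x-y)}-1$, a quantity that $f$ multiplies by at least $d$ at
every scale.

Inequality \eqref{eq:intro} and the resulting choice of iterates are, to our knowledge, new. The other ingredients are known,
and we prove them again for completeness. The use of $\sqrt{\log D}$ consecutive iterates at a single prime is Mello's idea,
and determinants were introduced into Dobrowolski's method by Cantor and Straus \cite{CaS}. The upper bound for the
discriminant is Mahler's argument \cite{Mah}, in the dynamical form of Baker and Rumely \cite{BR}, Benedetto \cite{Ben} and Baker
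\cite{Bak}. We neither use nor recover the auxiliary results \cite[Thms.~B and~D]{Mel} on degree drops and superattracting cycles.

The constants can be read off from the proof, as in the following case.

\begin{mainthm}\label{thm:explicit}
Let $f=x^2+1$ or $f=x^2-1$. If $\alpha\in\Qbar$ has degree $D\ge2$ and is not preperiodic, then
$$\hh_f(\alpha)\ \ge\ \frac1{2^{22}D}\exp\bigl(-6.7\sqrt{\log D}\bigr).$$
\end{mainthm}

Section \ref{sec:prelim} contains two reductions, Section \ref{sec:key} the proof of \eqref{eq:intro}, and Section \ref{sec:disc}
the upper bound for discriminants. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Theorem \ref{thm:explicit} in
Section \ref{sec:examples}.

\section{Setting and preliminaries}\label{sec:prelim}

In this section we recall the facts about heights that we use, and we normalise $\alpha$ and $f$. Throughout, $f$ has Frobenius
shape at $\p$.

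If $\beta$ lies in a number field $E$, then $h(\beta)=\sum_wn_w\log^+|\beta|_w$. Here $w$ runs over the places of $E$, the absolute
value $|\cdot|_w$ extends a standard one on $\QQ$, and $n_w=[E_w:\QQ_w]/[E:\QQ]$, so that $\sum_{w\mid\infty}n_w=1$. Keeping one
term of $h(\beta)=h(1/\beta)$ gives Liouville's inequality
\begin{equation}\label{eq:liouville}
h(\beta)\ \ge\ \frac{\log2}{[E:\QQ]}\,\lvert\ord_\q\beta\rvert\qquad(\beta\in E^\times,\ \q\text{ a prime of }E).
\end{equation}
The canonical height is non-negative, is invariant under $\mathrm{Gal}(\Kbar/K)$, vanishes only at preperiodic points, and satisfies
\begin{equation}\label{eq:canonical}
\hh_f\circ f=d\,\hh_f,\qquad h\le\hh_f+C_f
\end{equation}
on $\Kbar$, for some $C_f\ge0$ \cite[Thms.~3.20 and~3.22]{Sil07}.

We fix a valuation $v$ of $\Kbar$ extending $\ord_\p$ and an element $\pi\in K$ with $v(\pi)=1$, and we put
$$\OO=\{x\in\Kbar:v(x)\ge0\},\qquad\kappa=\frac{\log2}{[K:\QQ]}.$$
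Conjugates are always taken over $K$. As in \cite[Lemma~2.2]{Mel}, non-integral points cause no difficulty.

\begin{lemma}\label{lem:nonintegral}
If $\alpha\in\Kbar$ has degree $D$ over $K$ and has a conjugate outside $\OO$, then $\hh_f(\alpha)\ge\kappa/D$.
\end{lemma}

\begin{proof}
There is a prime $\q\mid\p$ of $K(\alpha)$ with $\ord_\q\alpha\le-1$. As $f\in\Op[x]$ is monic, $\ord_\q f^{(n)}(\alpha)\le-d^n$. So
$h(f^{(n)}(\alpha))\ge d^n\kappa/D$ for all $n$, by \eqref{eq:liouville}.
\end{proof}

Replacing $f$ by an iterate changes neither $\hh_f$ nor the preperiodic points, and it removes the constant $c$.

\begin{lemma}\label{lem:normal}
After replacing $f$ by an iterate, and $d$ by the degree of that iterate, we have
\begin{equation}\label{eq:normal}
d\ge3,\qquad f\equiv x^d\pmod\p,\qquad u^d\equiv u\pmod\p\quad\text{for all }u\in\Op.
\end{equation}
\end{lemma}

\begin{proof}
The map $u\mapsto u^d+c$ permutes the finite field $\OK/\p$, so some $f^{(t)}$ with $t\ge2$ induces the identity on it. Since
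$d$-th powers are additive in characteristic $p$, we have $f^{(t)}\equiv x^{d^t}+c'\pmod\p$ for some $c'$. Evaluating at $0$ gives
$c'\equiv0$, and then evaluating at $u$ gives $u^{d^t}\equiv u$.
\end{proof}

In Sections \ref{sec:key}--\ref{sec:proof} we assume \eqref{eq:normal}, and $\alpha$ is a non-preperiodic point of degree $D$ over
$K$ whose conjugates all lie in $\OO$. Let $X_n\subset\OO$ be the set of conjugates of $f^{(n)}(\alpha)$, let $D_n=|X_n|$, and let
$P_n(T)=\prod_{z\in X_n}(T-z)$. The sets $X_n$ are pairwise disjoint, because $\hh_f$ takes the value $d^n\hh_f(\alpha)>0$ on $X_n$.
Since $f$ maps $X_n$ onto $X_{n+1}$ and is at most $d$-to-one,
\begin{equation}\label{eq:degrees}
D_{n+1}\ \le\ D_n\ \le\ d\,D_{n+1}.
\end{equation}
The characteristic polynomial of $f^{(n)}(\alpha)$ for the extension $K(\alpha)/K$ is
$$A_n(T)=\prod_{x\in X_0}\bigl(T-f^{(n)}(x)\bigr)=P_n(T)^{D/D_n}\ \in\ \Op[T].$$

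\section{The growing divisibility}\label{sec:key}

In this section we prove \eqref{eq:intro}. The starting point is Dobrowolski's congruence, which we need only modulo $\p$.

\begin{lemma}\label{lem:frobenius}
If $i,j\ge0$ and $x\in X_i$, then $v(A_j(x))\ge1$.
\end{lemma}

\begin{proof}
The ring $\OO/\pi\OO$ has characteristic $p$, so $u\mapsto u^d$ is an endomorphism of it. By \eqref{eq:normal}, this endomorphism
coincides with $f$ and fixes the image of $\Op$. Applied to the coefficients of $A_n$ modulo $\pi$, it therefore gives $A_{n+1}$ on
the one hand and $A_n$ on the other. So all the $A_n$ are congruent modulo $\pi$, and $A_j(x)\equiv A_i(x)=0\pmod{\pi\OO}$.
\end{proof}

For $x\in\OO$ put
$$\psi(x)=d^{\,v(x)}-1\ \in\ [0,\infty].$$
The map $f$ sends two points whose difference has valuation $s$ to two points whose difference has valuation at least
$\min\{ds,s+1\}$ (compare \cite[Lemma~6.2(c)]{Mel}). The function $\psi$ is chosen so that the two cases give the same inequality.

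\begin{lemma}\label{lem:psi}
For all $x,y\in\OO$:
\begin{enumerate}[label=\rm(\alph*)]
\item $\psi(x)\ge v(x)$;
\item $\psi(xy)\ge\psi(x)+\psi(y)$;
\item $\psi(f(x)-f(y))\ge d\,\psi(x-y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $d\ge3$, we have $d^s\ge e^s\ge1+s$ for $s\ge0$.

(b) Expand $1+\psi(xy)=(1+\psi(x))(1+\psi(y))$.

(c) The polynomial $f(y+T)-f(y)-T^d\in\OO[T]$ has no constant term, and it vanishes modulo $\pi$ by \eqref{eq:normal}. With
$t=x-y$ we get $f(x)-f(y)\in t^d+\pi t\,\OO$, and hence $\psi(f(x)-f(y))\ge\min\{\psi(t^d),\psi(\pi t)\}$. Now $\psi(t^d)\ge d\,\psi(t)$
by (b), and $\psi(\pi t)=d\,\psi(t)+d-1$.
\end{proof}

Pushing Lemma \ref{lem:frobenius} forward by $n$ steps gives the key inequality.

\begin{proposition}\label{prop:key}
If $a,b\ge n\ge0$ and $y\in X_a$, then
$$d^{\,v(P_b(y))}\ \ge\ 1+\frac{d^nD_b}D.$$
\end{proposition}

\begin{proof}
Write $y=f^{(n)}(x)$ with $x\in X_{a-n}$, and let $z_1,\dots,z_D$ be the roots of $A_{b-n}$, with multiplicity. The points
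$f^{(n)}(z_i)$ are the roots of $A_b$, so they run $D/D_b$ times through $X_b$. By parts (b), (c) and (a) of Lemma \ref{lem:psi}, in
this order,
\begin{align*}
\psi(P_b(y))\ &\ge\ \sum_{z\in X_b}\psi(y-z)\ =\ \frac{D_b}D\sum_{i=1}^D\psi\bigl(f^{(n)}(x)-f^{(n)}(z_i)\bigr)\\
&\ge\ \frac{d^nD_b}D\sum_{i=1}^D\psi(x-z_i)\ \ge\ \frac{d^nD_b}D\sum_{i=1}^Dv(x-z_i).
\end{align*}
The last sum is $v(A_{b-n}(x))$, which is at least $1$ by Lemma \ref{lem:frobenius}.
\end{proof}

\section{The height of a discriminant}\label{sec:disc}

In this section we bound the discriminant of a finite set in terms of the canonical heights of its points. As in
\cite{BR,Ben,Bak} and \cite[\S\S4--5]{Mel}, we write the Vandermonde determinant in a basis made of products of iterates of $f$.

\begin{lemma}\label{lem:disc}
Let $S\subset\Kbar$ have $N\ge2$ elements, and let $\Delta=\prod(y-z)$, the product being over the ordered pairs of distinct
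$y,z\in S$. Then
$$\frac{h(\Delta)}N\ \le\ \log N+2(d-1)C_f\,(\log_dN+1)+2d\sum_{y\in S}\hh_f(y).$$
\end{lemma}

\begin{proof}
Let $k=\lceil\log_dN\rceil$. For $0\le m<N$ write $m=\sum_{j<k}\varepsilon_jd^j$ with $0\le\varepsilon_j<d$, and let
$B_m=\prod_{j<k}(f^{(j)})^{\varepsilon_j}$. This polynomial is monic of degree $m$, so column operations on the Vandermonde matrix give
$$\Delta=\pm\Bigl(\det\bigl(B_m(y)\bigr)_{y\in S,\ 0\le m<N}\Bigr)^2.$$
At a place $w$ of $K(S)$, the entries in the row of $y$ have absolute value at most $\prod_{j<k}\max\{1,|f^{(j)}(y)|_w\}^{d-1}$.
If $w$ is archimedean, Hadamard's inequality yields
$$\log^+|\Delta|_w\ \le\ N\log N+2(d-1)\sum_{y\in S}\sum_{j<k}\log^+|f^{(j)}(y)|_w.$$
If $w$ is finite, the ultrametric inequality yields the same bound without $N\log N$. Summing with the weights $n_w$ and using
\eqref{eq:canonical}, we find
$$h(\Delta)\ \le\ N\log N+2(d-1)\sum_{y\in S}\sum_{j<k}\bigl(d^j\hh_f(y)+C_f\bigr).$$
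The lemma follows, since $k\le\log_dN+1$ and $(d-1)\sum_{j<k}d^j<d^k\le dN$.
\end{proof}

\section{The choice of the iterates, and the proof of Theorem \texorpdfstring{\ref{thm:main}}{A}}\label{sec:proof}

In this section we apply Proposition \ref{prop:key} and Lemma \ref{lem:disc} to the conjugates of $L+1$ consecutive iterates of
$\alpha$, and then choose $L$. The iterates begin at the first step at which \eqref{eq:intro} guarantees the valuation $L$.

\begin{proposition}\label{prop:compare}
For every integer $L\ge1$ we have, with $M=(L+1)D$,
$$\kappa L^2\ \le\ \log M+2(d-1)C_f\,(\log_dM+1)+2(L+1)\,d^{\,2L+2}\,D\,\hh_f(\alpha).$$
\end{proposition}

\begin{proof}
Let $n\ge0$ be the least integer with
$$d^nD_{n+L}\ \ge\ d^LD.$$
It exists because $D_{n+L}\ge1$, and $n\ge1$ because $D_L\le D$. Let $S=X_n\cup\dots\cup X_{n+L}$, and let $N$ and $\Delta$ be as in
Lemma \ref{lem:disc}. Then $2\le N\le M$, and $\Delta\in K^\times$ since $S$ is stable under $\mathrm{Gal}(\Kbar/K)$.

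Let $a,b\in\{n,\dots,n+L\}$ and $y\in X_a$. As $D_b\ge D_{n+L}$, Proposition \ref{prop:key} gives $v(P_b(y))\ge L$. For each $a$
there are $L$ indices $b\ne a$, and differences of two points of $X_a$ lie in $\OO$. Therefore
$$v(\Delta)\ \ge\ \sum_a\sum_{y\in X_a}\sum_{b\ne a}v(P_b(y))\ \ge\ NL^2,$$
and $h(\Delta)/N\ge\kappa L^2$ by \eqref{eq:liouville}.

On the other hand, $d^aD_a$ is non-decreasing in $a$ by \eqref{eq:degrees}. So for $a\le n+L$ the minimality of $n$ gives
$$d^aD_a\ \le\ d^{\,n+L}D_{n+L}\ \le\ d^{\,L+1}\cdot d^{\,n-1}D_{n-1+L}\ <\ d^{\,2L+1}D.$$
Hence $\sum_{y\in S}\hh_f(y)=\sum_ad^aD_a\,\hh_f(\alpha)\le(L+1)\,d^{\,2L+1}D\,\hh_f(\alpha)$. It remains to insert both estimates into
Lemma \ref{lem:disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:normal} we may assume \eqref{eq:normal}. We prove the theorem with
$$c_1=\frac\kappa{4\,d^{\,2\gamma+6}},\qquad c_2=2\sqrt\gamma\,\log d,\qquad\text{where }\gamma=\frac{1+2dC_f}\kappa.$$
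As $c_1\le\kappa$, Lemma \ref{lem:nonintegral} allows us to assume that all conjugates of $\alpha$ lie in $\OO$. Put $\ell=\log3D$.
Both $\log M$ and $\log_dM+1$ are at most $L+\ell$, so Proposition \ref{prop:compare} gives
$$\kappa\bigl(L^2-\gamma L-\gamma\ell\bigr)\ \le\ 4L\,d^{\,2L+2}\,D\,\hh_f(\alpha)\qquad(L\ge1).$$
Take $L=\lceil\gamma+1+\sqrt{\gamma\ell}\,\rceil$. Then $L(L-\gamma-1)\ge\gamma\ell$, so the left side is at least $\kappa L$. Since
$2L+2\le2\gamma+6+2\sqrt{\gamma\ell}$, we conclude that
\[
\hh_f(\alpha)\ \ge\ \frac\kappa{4\,d^{\,2L+2}D}\ \ge\ \frac{c_1}D\exp\bigl(-c_2\sqrt\ell\,\bigr).\qedhere
\]
\end{proof}

\section{Examples and numerical constants}\label{sec:examples}

In this section we give examples of Definition \ref{def:shape}, and we evaluate Proposition \ref{prop:compare} for $x^2\pm1$.

\begin{example}
Theorem \ref{thm:main} covers $x^{p^r}+c$, for $r\ge1$, as soon as $c\in K$ is integral at one prime above $p$. Thus it covers
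$x^2+1$ and $x^2-1$, and also $x^2+\frac13$. It covers the Lubin--Tate polynomials of \cite{Hao} as well, for instance
$x^2+\sqrt2\,x$ over $\QQ(\sqrt2)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Take $K=\QQ$ and $\p=2$, so that $\kappa=\log2$. The second iterate of $f$ is $x^4+2x^2+2$ or $x^4-2x^2$, and it satisfies
\eqref{eq:normal} with $d=4$. For $\beta\in\Qbar$ we have $2h(\beta)=h(f(\beta)\mp1)\le h(f(\beta))+\log2$. Iterating this gives
$h\le\hh_f+\log2$, so we may take $C_f=\log2$. By Lemma \ref{lem:nonintegral} we may assume that all conjugates of $\alpha$ lie in
$\OO$. Proposition \ref{prop:compare} for $f^{(2)}$, divided by $\log2$, then reads
$$L^2-4\log_2D-4\log_2(L+1)-6\ \le\ \frac{32}{\log2}\,(L+1)\,16^L\,D\,\hh_f(\alpha).$$
Take $L=\lceil2\sqrt{\log_2D}\,\rceil+3\ge5$. As $4\log_2D\le(L-3)^2$, the left side is at least $6L-15-4\log_2(L+1)$. This exceeds
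$\frac34(L+1)$: at $L=5$ the two values are $4.66\ldots$ and $4.5$, and their difference increases for $L\ge5$. Hence
$$D\,\hh_f(\alpha)\ \ge\ \frac{3\log2}{128}\,16^{-L}\ \ge\ 2^{-6-4L}\ \ge\ 2^{-22-8\sqrt{\log_2D}},$$
and the theorem follows from $8\sqrt{\log2}<6.7$.
\end{proof}

For $x^2+1$, the explicit bound of \cite[Thm.~C]{Mel} is $(32eD)^{-1}\exp(-8.4\sqrt{\log3D})$, where $e\le D$ is the largest
ramification index of $\QQ(\alpha)$ above $2$. That bound is numerically better for small $D$. Theorem \ref{thm:explicit} does not
involve $e$, and it is the better one for all large $D$.

\end{document}
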